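\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\backslash}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\title[Tangential maps of pairs]{On tangential maps of pairs for locally
symmetric spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lafont and Schmidt compared a totally geodesic pair $(X,Y)$ of compact locally
symmetric spaces of noncompact type with its compact dual $(X_u,Y_u)$. They
obtained a criterion for $[Y]$ to be nonzero, and a tangential map of pairs
from a finite cover to the dual. We give short proofs of both theorems, using
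no classifying spaces, characteristic classes or Hodge theory.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give short proofs of the two theorems of Lafont and Schmidt
\cite{LS} on totally geodesic submanifolds. We keep their setting. Thus
$X^n=\Gamma\bs G/K$ and $Y^m=\Lambda\bs G'/K'$ are compact locally symmetric
manifolds of noncompact type, where $G'\leq G$ are semisimple Lie groups with
maximal compact subgroups $K'=K\cap G'$ and $K$. As in \cite[Section 3]{LS}, we
have $\Lambda\leq\Gamma\cap G'$, and these inclusions embed $Y$ in $X$ as a
totally geodesic submanifold. The compact duals are
$Y_u=G'_u/K'\subset X_u=G_u/K$.

The first theorem reads off from the duals whether $Y$ carries real homology.

\begin{Thm}[{\cite[Theorem 1.1]{LS}}]\label{thm:homology}
Let $\rho\colon H^m(X_u;\R)\to H^m(Y_u;\R)\cong\R$ be the restriction map, and
let $m(\fg)$ be the Matsushima constant of $G$.
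\begin{itemize}
\item If $[Y]$ vanishes in $H_m(X;\R)$, then $\rho=0$.
\item The converse holds when $m\leq m(\fg)$.
\end{itemize}
\end{Thm}

The second and main theorem compares the two pairs by an actual map. A map
$f\colon M\to N$ is \emph{tangential} if $f^*TN\cong TM$. A map of pairs is
tangential if it is so on both members of the pair.

\begin{Thm}[{\cite[Theorem 1.2]{LS}}]\label{thm:main}
Suppose that $\pi_d(G'_u)\to\pi_d(G_u)$ is bijective for $d<m$ and onto for
$d=m$. Then $X$ has a finite cover $\bar X$, containing a connected lift
$\bar Y$ of $Y$, which admits a tangential map of pairs
\[ f\colon(\bar X,\bar Y)\to(X_u,Y_u). \]
If moreover $\rk G_u=\rk K$ and $\rk G'_u=\rk K'$, then $f$ and $f|_{\bar Y}$
induce the Matsushima maps of $\bar X$ and $\bar Y$.
\end{Thm}

The proof also gives the following, which \cite[Corollary 1.3]{LS} states only
up to stable equivalence.

\begin{Cor}\label{cor:normal}
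The map $f$ can be chosen to pull back the normal bundle of $Y_u$ in $X_u$ to a
bundle isomorphic to the normal bundle of $\bar Y$ in $\bar X$.
\end{Cor}

The case $Y=X$ of Theorem \ref{thm:main} is due to Okun
\cite[Theorems 5.1 and 6.4]{O}. The proof in \cite{LS} extends his
construction by building and lifting compatible null-homotopies in a diagram of
fibrations between $BK'$, $BK$, $BG'_u$ and $BG_u$. For the last assertion it
quotes Okun's theorem. That theorem rests in turn on the compatibility of
Matsushima's map with characteristic classes, and on Borel's theorem \cite{B}
that $H^*(BK;\R)\to H^*(X_u;\R)$ is onto in equal rank.

We replace all of this by one manifold with two projections,
\[ X\xleftarrow{\ p\ }E=\Gamma\bs(G\times G_u)/K\xrightarrow{\ q\ }X_u, \]
and we take $f=q\circ\sigma$ for a section $\sigma$ of $p$. The two tangent
bundles agree on $E$ by inspection. The hypothesis on homotopy groups lets us
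push $\sigma$ into a subbundle over $Y$, one simplex at a time. The assertion
on cohomology comes from exchanging the two factors of $G_u\times G_u$.

We keep from Okun the idea of trivializing the bundle $E$ by the theorem of
Deligne and Sullivan. The deformation of $\sigma$ is the standard argument of
obstruction theory \cite{S}, and it uses the hypothesis for the same purpose as
\cite{LS} does. Transferring invariant forms between real forms of a group is
the method of Hirzebruch's proportionality principle and of Matsushima
\cite{M}; see Kobayashi and Ono \cite{KO} for general homogeneous spaces. We
know of no earlier source for the exchange argument.

Section 2 lists everything that we quote. Theorem \ref{thm:homology} is proved
in Section 3, and Theorem \ref{thm:main} in Section 4. Section 5 contains some
comments.

\section{Background}

\subsection{Dual symmetric spaces}

As usual, $G$ lies in its complexification $G_\C$, a connected complex
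semisimple group. Choose Cartan decompositions $\fg=\fk\oplus\fp$ and
$\fg'=\fk'\oplus\fp'$ with $\fp'\subset\fp$. Then $G_u\supset K$ and
$G'_u\supset K'$ are the compact connected subgroups of $G_\C$ with Lie
algebras $\fg_u=\fk\oplus i\fp$ and $\fk'\oplus i\fp'$. The tangent bundles are
\[ TX=(\Gamma\bs G)\times_K\fp,\qquad TX_u=G_u\times_K i\fp, \]
and likewise for $Y$ and $Y_u$. The polar decomposition
$G_\C=\exp(i\fg_u)\,G_u$ gives a continuous map $r\colon G_\C\to G_u$,
$r(e^{iv}u)=u$, which satisfies $r(zk)=r(z)k$ for $k\in K$.

\subsection{Flat bundles}

Deligne and Sullivan \cite{DS} proved that flat complex vector bundles over
finite complexes are virtually trivial. Like \cite{O} and \cite{LS}, we need
the version for principal bundles, which is proved by Chatterji, Mislin and
Pittet.

\begin{Thm}[\cite{DS}, {\cite[Lemma 2.2]{CMP}}]\label{thm:DS}
A flat principal bundle over a connected finite complex, whose structure group
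is a connected complex semisimple Lie group, is trivial on some finite cover.
\end{Thm}

\subsection{Invariant forms}

Forms and cohomology have complex coefficients unless we say otherwise. Let $L$
be a compact subgroup of a Lie group $H$. We use two textbook facts \cite{CE}.
\begin{enumerate}
\item[(A)] The $H$-invariant forms on $H/L$ are the $L$-invariant alternating
forms on $\mathfrak h_\C/\mathfrak l_\C$, and their differential is given by
the Lie bracket. So two groups containing $L$, with the same complexified Lie
algebra, have the same complex of invariant forms.
\item[(B)] If $H$ is compact and connected, this complex computes $H^*(H/L)$,
by averaging.
\end{enumerate}

\subsection{Matsushima's map}

Since $[\fp,\fp]\subset\fk$, invariant forms on $X_u$ and on $G/K$ are closed.
By (A), an invariant form $\omega$ on $X_u$ corresponds to an invariant form on
$G/K$, which descends to a form $j\omega$ on $X$. By (B), this defines
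\emph{Matsushima's map} $j\colon H^*(X_u)\to H^*(X)$. The constant $m(\fg)$
enters only through the property for which it was introduced \cite{M}: the map
$j$ is onto in degrees at most $m(\fg)$.

\begin{Rmk}
We pass from $i\fp$ to $\fp$ by complex linearity, so $j$ is real in even
degrees. Using $v\mapsto iv$ instead would multiply $j$ by $i^d$ in degree $d$,
which does not affect Theorem \ref{thm:homology}. In Theorem \ref{thm:main} the
sign matters. Ours is the one for which $j$ preserves characteristic classes,
as is required in \cite[Lemma 4.3]{O} and hence in \cite{LS}.
\end{Rmk}

\section{Detecting the fundamental class}

In this section, we deduce Theorem \ref{thm:homology} from a proportionality
formula.

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Let $e_1,\dots,e_m$ be an orthonormal basis of $\fp'$. Give $Y$ and $Y_u$ the
invariant volume forms equal to $1$ on $(e_1,\dots,e_m)$ and on
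$(ie_1,\dots,ie_m)$ respectively. These exist because $Y_u$ is orientable. If
$\omega$ is an invariant $m$-form on $X_u$, then $j\omega|_Y$ and
$\omega|_{Y_u}$ are constant multiples of these volume forms, with constants
$\omega(e_1,\dots,e_m)$ and $\omega(ie_1,\dots,ie_m)$. Hence
\[ \frac1{\vol Y_u}\int_{Y_u}\omega=\frac{i^m}{\vol Y}\int_Y j\omega. \]
So $\rho=0$ exactly when the image of $j$ annihilates $[Y]$. This holds if
$[Y]=0$. When $m\leq m(\fg)$ the image is all of $H^m(X)$, and the converse
follows.
\end{proof}

\section{Tangential maps from sections}

In this section, we prove Theorem \ref{thm:main}. Put
\[ E=\Gamma\bs(G\times G_u)/K,\qquad p[g,h]=\Gamma gK,\qquad q[g,h]=hK, \]
where $[g,h]=[\gamma gk,hk]$ for $\gamma\in\Gamma$ and $k\in K$. Left
multiplication on $h$ makes $p\colon E\to X$ a principal $G_u$-bundle. In the
same way, $E'=\Lambda\bs(G'\times G'_u)/K'$ is a principal $G'_u$-bundle over
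$Y$. It is a subbundle of $E|_Y$, and $q(E')=Y_u$.

Over the point $[g,h]$, the rule $[g,v]\mapsto[h,iv]$ for $v\in\fp$ does not
depend on the representative $(g,h)$. It defines an isomorphism
\begin{equation}\label{eq:tangent}
p^*TX\cong q^*TX_u,\quad\text{which over $E'$ carries $p^*TY$ onto $q^*TY_u$.}
\end{equation}
In equal rank, the two projections agree on cohomology as well.

\begin{Lem}\label{lem:swap}
If $\rk G_u=\rk K$, then $p^*\circ j=q^*$ on $H^*(X_u)$.
\end{Lem}

\begin{proof}
Recall first why $X_u$ has no odd cohomology. The Cartan involution fixes a
maximal torus $T\subset K$ of $G_u$, so it acts on each root space by a sign.
It therefore equals $\Ad(t)$, for any $t\in T$ on which the simple roots take
these signs. As $\Ad(t)=-1$ on $\fp$, invariant forms of odd degree vanish.

Let $\omega$ be an invariant form on $X_u$, and let $p_u,q_u$ be the two
projections of $B=(G_u\times G_u)/K$ to $X_u$. It suffices to show that
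\[ \delta=[p_u^*\omega-q_u^*\omega]\in H^*(B) \]
is zero. Indeed, (B) then gives an invariant primitive on $B$. By (A) it
corresponds to an invariant primitive of $p^*j\omega-q^*\omega$ on
$(G\times G_u)/K$, and this descends to $E$.

The exchange $\tau[g,h]=[h,g]$ of $B$ satisfies $\tau^*\delta=-\delta$.
Identify $B$ with $G_u\times X_u$ by $[g,h]\mapsto(hg^{-1},gK)$, so that
\[ \tau(u,x)=(u^{-1},ux). \]
Filter $H^*(B)$ by $F^\ell=H^{\geq\ell}(G_u)\otimes H^*(X_u)$. For
$a\in H^\ell(G_u)$ we have $\tau^*(a\otimes1)=(-1)^\ell a\otimes1$, since $a$
is represented by a bi-invariant form and inversion has derivative $-1$ at the
identity. For $b\in H^*(X_u)$ we have $\tau^*(1\otimes b)\equiv1\otimes b$
modulo $F^1$, since $\tau$ fixes $\{1\}\times X_u$ pointwise. Taking products,
we see that $\tau^*$ acts on $F^\ell/F^{\ell+1}$ as $(-1)^\ell$.

Suppose that $\delta\neq0$, say $\delta\in F^\ell\setminus F^{\ell+1}$. Then
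$X_u$ has nonzero cohomology in degrees $\deg\omega$ and $\deg\omega-\ell$, so
$\ell$ is even. Thus $-\delta=\tau^*\delta\equiv\delta$ modulo $F^{\ell+1}$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first find a section of $E$. Apply Theorem \ref{thm:DS} to the flat bundle
$\Gamma\bs(G/K\times G_\C)$ over $X$. We obtain a subgroup
$\bar\Gamma\leq\Gamma$ of finite index and a continuous map
$s\colon G/K\to G_\C$ with $s(\gamma x)=\gamma s(x)$ for
$\gamma\in\bar\Gamma$. Replace $\Gamma$ by $\bar\Gamma$ and $\Lambda$ by
$\Lambda\cap\bar\Gamma$. This replaces $X$ by a finite cover and $Y$ by a
connected lift. Now
\[ \sigma(\Gamma gK)=\bigl[g,\ r\bigl(s(gK)^{-1}g\bigr)\bigr] \]
is a well-defined section. In particular $E$ is a product, so deformations of
a section over a subcomplex of $X$ extend to $X$.

Next we deform $\sigma$ so that $\sigma(Y)\subset E'$. Triangulate $X$ with $Y$
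as a subcomplex. Let $0\leq d\leq m$, and assume that $\sigma$ sends the
$(d-1)$-skeleton of $Y$ into $E'$. Over a $d$-simplex $D$ of $Y$, a
trivialization of $E'$ turns $\sigma$ into a map
$(D,\partial D)\to(G_u,G'_u)$. This map deforms into $G'_u$ relative to
$\partial D$: for $d=0$ because $G_u$ is connected, and for $d\geq1$ because
the hypothesis gives $\pi_d(G_u,G'_u)=0$. Do this on every $d$-simplex, extend
the deformation to $X$, and continue until $d=m$.

Finally, put $f=q\circ\sigma$. Then $f(Y)\subset Y_u$. Since
$p\circ\sigma=\mathrm{id}$, pulling back \eqref{eq:tangent} by $\sigma$ gives
an isomorphism $TX\cong f^*TX_u$ which carries $TY$ onto $(f|_Y)^*TY_u$. So $f$
is a tangential map of pairs. Under the rank hypotheses, Lemma \ref{lem:swap}
gives
\[ f^*=\sigma^*q^*=\sigma^*p^*j=j. \]
The same lemma, applied to $E'$ and its section $\sigma|_Y$, shows that $f|_Y$
induces the Matsushima map of $Y$.
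\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
The isomorphism just constructed preserves the tangent bundles of the
submanifolds, so it passes to the quotients.
\end{proof}

\section{Concluding remarks}

We end with two comments and a question. First, Theorem \ref{thm:DS} is the
only deep input to Theorem \ref{thm:main}. It says nothing about pairs or about
Matsushima's map, and the earlier proof depends on it too. One should expect to
need it: for $Y=X$ hyperbolic, Theorem \ref{thm:main} implies that $X$ has a
stably parallelizable finite cover, and we know no proof of this which avoids
the method of \cite{DS}.

Second, the standing convention $\Lambda\leq G'$ plays the same role here as in
\cite{LS}. It makes the $K'$-bundle of $Y$ a reduction of the $K$-bundle of
$X$, that is, it provides the inclusion $E'\subset E$. The hypothesis on
homotopy groups is used only to move a section into $E'$. This suggests the
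following.

\medskip
\noindent\textbf{Question.} Without that hypothesis, is there always a finite
cover of $X$ over which $E$ has a section sending a connected lift of $Y$ into
$E'$?

\end{document}
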